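\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Self-concordance of spectral functions]{Self-concordance of spectral functions: a counterexample to Tun\c{c}el's conjecture, and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tun\c{c}el conjectured that a symmetric self-concordant barrier on $\R^n$, evaluated at the eigenvalues of a symmetric matrix, is again a self-concordant barrier. This is known after multiplication by a large factor. We show that the conjecture itself is false for every $n\ge2$: no factor smaller than $2$ works. For $2\times2$ matrices we prove that the optimal factor is exactly $2$. We also prove that the conjecture holds, with no factor, for separable barriers, and that it holds for all logarithmically homogeneous barriers if and only if $n\le2$. The main tool is a sharp gradient estimate for self-concordant functions that are invariant under a reflection.
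\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
By the theory of Nesterov and Nemirovski~\cite{NN}, a linear function can be minimized over a convex set to accuracy $\e$ in $O(\sqrt\vt\log(1/\e))$ Newton steps, once the set carries a self-concordant barrier with parameter $\vt$. The basic examples are $-\sum_i\log x_i$ in linear programming and $-\log\det X$ in semidefinite programming. The second is the first evaluated at the eigenvalues of $X$.

Many properties survive this passage from symmetric functions to functions of matrices. Convexity does, by a theorem of Davis~\cite{Dav}, and so does differentiability of any order~\cite{Syl,GHR}. Here we study whether self-concordance does.

Let $Q$ be an open convex subset of a finite-dimensional vector space. A function $f\in C^3(Q)$ with positive definite Hessian is \emph{self-concordant} if it tends to $+\infty$ at every boundary point and
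\begin{equation}\tag{$\star$}
|D^3f(x)[h,h,h]|\le2\,\bigl(D^2f(x)[h,h]\bigr)^{3/2}
\end{equation}
for all $x$ and $h$. It is a \emph{$\vt$-barrier} if, in addition, $(Df(x)[h])^2\le\vt\,D^2f(x)[h,h]$. A function on $Q\subset\R^n$ is \emph{symmetric} if both it and $Q$ are invariant under permutations of the coordinates. The associated \emph{spectral function} is $f\circ\lambda$, where $\lambda(X)$ is the vector of eigenvalues of a real symmetric $n\times n$ matrix $X$.

Tun\c{c}el conjectured that $f\circ\lambda$ is a self-concordant barrier whenever $f$ is a symmetric self-concordant barrier; see~\cite{PS10,PS26}. The closest earlier work is by Pe\~na and Sendov, who proved this up to a factor. They showed that $c\,f\circ\lambda$ is self-concordant with $c=22^2$ when $f$ is separable~\cite{PS10}, with $c$ depending on $\vt$ when $n=2$~\cite{PS11}, and recently with $c=64\max\{1+3\vt,12\}^2$ in general~\cite{PS26}. Such a factor multiplies the barrier parameter. Our first result says that it cannot be removed: with the standard normalization~($\star$), the conjecture is false.

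\begin{thmA}
Let $n\ge2$, let $f$ be a symmetric $\vt$-barrier on $Q\subset\R^n$, and let $0<\e<1$. Then there is a symmetric $(\vt+\e)$-barrier $\tilde f$ on $Q$ such that $c\,\tilde f\circ\lambda$ is not self-concordant for any $0<c\le2-\e$.
\end{thmA}

We can take $\tilde f=a(f+\phi)$, where $a$ is close to $1$ and $\phi$ is smooth, compactly supported and small in $C^2$. So the conjecture fails arbitrarily close to every symmetric barrier, including the logarithmic one.

The number $2$ in Theorem~A is the true constant for $2\times2$ matrices.

\begin{thmB}
If $f$ is a symmetric self-concordant function on $Q\subset\R^2$, then $2f\circ\lambda$ is self-concordant. If $f$ is a $\vt$-barrier, then $2f\circ\lambda$ is a $2\vt$-barrier.
\end{thmB}

We prove this more generally for functions of the form $f(t,|z_1|,\dots,|z_k|)$, with any number of blocks $z_j$ of any size; see Theorem~\ref{thm:radial}.

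Both theorems rest on one quantity. Suppose that $f$ is even in a coordinate $r$, and put $p=\partial f/\partial r$. By symmetry and convexity, the gradient map of $f$ preserves each side of the mirror $\{r=0\}$, so $p/r>0$. This quotient is the Hessian of the lifted function in the angular directions. We show that $\frac12\log(p/r)$ is $1$-Lipschitz for the Hessian metric of $f$, up to and across the mirror. To do so we follow the gradient flow of the product $pr$, which is unchanged when $f$ is replaced by its Legendre transform. Off the mirror, the gradient of $\log(p/r)$ depends only on the $2$-jet of $f$. It can therefore be nearly extremal at a point where $D^3f$ is also nearly extremal, and this gives the counterexample.

\medskip
The construction has to couple the variables, as the next result shows.

\begin{thmC}
Let $\varphi$ be a self-concordant function on an open interval. Then $X\mapsto\tr\varphi(X)$ is self-concordant for every $n$. In particular, if $f$ is a separable symmetric $\vt$-barrier, then $f\circ\lambda$ is a $\vt$-barrier.
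\end{thmC}

This replaces the factor $22^2$ of~\cite{PS10} by $1$. Faybusovich and Tsuchiya~\cite{FT} proved it for $\varphi(x)=g(x)-\log x$ with $g'$ matrix monotone; see also~\cite{CKV} for related barriers. By Theorem~C, only the scalar inequality is needed.

\medskip
In conic optimization one uses barriers that are \emph{$\vt$-logarithmically homogeneous}, meaning that $Q$ is a cone and $f(\tau x)=f(x)-\vt\log\tau$ for $\tau>0$. In dimension at least two, self-concordance then forces $\vt\ge2$. Define $\vt^*\ge2$ by
\[
\frac{(\vt^*-2)^2}{\vt^*-1}=2\,\frac{(\vt-2)^2}{\vt-1}.
\]
Thus $\vt^*>\vt$ when $\vt>2$, and $3^*=(5+\sqrt5)/2$.

\begin{thmD}
Let $f$ be a symmetric, $\vt$-logarithmically homogeneous, self-concordant function on a cone $Q\subset\R^n$.
\begin{itemize}
\item[(i)] If $n=2$, then $f\circ\lambda$ is self-concordant.
\item[(ii)] If $n\ge3$, $\vt>2$ and $\e>0$, then $Q$ carries a symmetric logarithmically homogeneous barrier $\tilde f$ with parameter less than $\vt+\e$, such that every self-concordant multiple of $\tilde f\circ\lambda$ has parameter greater than $\vt^*-\e$.
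\end{itemize}
\end{thmD}

For the block functions above, $\vt^*$ is again the exact answer; see Theorem~\ref{thm:cone}. We do not determine the optimal factor for general symmetric barriers when $n\ge3$. In particular, we do not know whether it is still $2$.

\bigskip
Section~\ref{sec:setup} fixes notation and computes the derivatives of the lifted functions. The counterexample is built in Section~\ref{sec:A}, and the gradient estimate is proved in Section~\ref{sec:B}. Sections~\ref{sec:C} and~\ref{sec:D} treat separable and logarithmically homogeneous functions, respectively.

\section{Setup}\label{sec:setup}

Call $f\in C^3(Q)$ \emph{admissible} if $D^2f$ is positive definite and $f$ tends to $+\infty$ at every boundary point of $Q$. We write $\langle\cdot,\cdot\rangle_x$ and $\|\cdot\|_x$ for the Hessian metric $D^2f(x)$, usually without the subscript. The symbol $\nabla$ always denotes the gradient for this metric. Set
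\[
C_x:=\tfrac12D^3f(x),\qquad
\|C_x\|:=\sup_{\|h\|_x=1}|C_x(h,h,h)|,\qquad
M(f):=\sup_{x\in Q}\|C_x\|.
\]
Since $M(cf)=c^{-1/2}M(f)$, the function $cf$ is self-concordant if and only if $c\ge M(f)^2$.

We use the following known facts.

\begin{thm}\label{thm:known}
\leavevmode
\begin{itemize}
\item[(i)] \textup{(Banach; see \cite[Appendix~1]{NN}.)} A symmetric trilinear form on a Euclidean space satisfies $|C(u,v,w)|\le\|C\|\,\|u\|\,\|v\|\,\|w\|$.
\item[(ii)] \textup{(\cite[Theorem~2.1.1]{NN}.)} If $f$ is self-concordant, $x\in Q$ and $\|y-x\|_x<1$, then $y\in Q$ and $\|h\|_y\ge(1-\|y-x\|_x)\|h\|_x$ for all $h$.
\item[(iii)] \textup{(\cite{Dav,Syl,GHR,LS}.)} If $f\in C^3(Q)$ is symmetric, then $\lambda^{-1}(Q)$ is convex and $F=f\circ\lambda$ is $C^3$. At a diagonal matrix with distinct entries $x_i$, and for $H$ with diagonal $v$,
\begin{equation}\label{equ:LS}
DF[H]=Df[v],\qquad
D^2F[H,H]=D^2f[v,v]+\sum_{i\ne j}\frac{\partial_if-\partial_jf}{x_i-x_j}\,H_{ij}^2.
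\end{equation}
\end{itemize}
\end{thm}

By (ii), a curve starting at $x$ needs length at least $1/4$ to leave the compact ellipsoid $\{\|y-x\|_x\le1/2\}$. Hence, for self-concordant $f$, every curve of finite length stays in a compact subset of $Q$.

\medskip
Now let $f$ be admissible and invariant under a reflection $x\mapsto x-2r(x)e$, where $r$ is a linear form and $r(e)=1$. The function $p:=Df[e]$ vanishes on the mirror $\{r=0\}$. Therefore
\begin{equation}\label{equ:A}
A(x):=\frac{p(x)}{r(x)}=\int_0^1D^2f\bigl(x-s\,r(x)e\bigr)[e,e]\,ds
\end{equation}
extends to a positive $C^1$ function on all of $Q$. We set
\[
\beta:=\tfrac12\nabla\log A.
\]
This is a continuous vector field on $Q$. At a point off the mirror, it depends only on the $2$-jet of $f$ at that point.

Applying~\eqref{equ:A} to the transpositions, we see that the quotients in~\eqref{equ:LS} extend to positive continuous functions. So if $f$ is symmetric and admissible, then $f\circ\lambda$ is admissible, and it inherits the inequality $(Df[h])^2\le\vt\,D^2f[h,h]$ from $f$. Only~($\star$) is in question.

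\medskip
Let $Q\subset\R^l\times\R^k$, with coordinates $(t,r_1,\dots,r_k)$, and let $f$ be admissible and even in each $r_j$. Denote by $A_j$ and $\beta_j$ the objects attached to the reflection $r_j\mapsto-r_j$. A \emph{radial lift} of $f$ is a function
\[
F(t,z_1,\dots,z_k):=f(t,|z_1|,\dots,|z_k|),\qquad z_j\in\R^{N_j},\quad N_j\ge2.
\]
Its domain is convex, because decreasing any $|r_j|$ keeps a point in $Q$. We require radial lifts to be $C^3$. This is automatic if $f$ is $C^\infty$, by Whitney's theorem on even functions~\cite{Whi}, and also in the next example, by Theorem~\ref{thm:known}~(iii).

\begin{exam}\label{exam:block}
The matrix $\left(\begin{smallmatrix}t+z^1&z^2\\z^2&t-z^1\end{smallmatrix}\right)$ has eigenvalues $t\pm|z|$. Restrict $f\circ\lambda$ to matrices that are diagonal apart from such an upper left block. The result is a radial lift $F$ of $f(t+r,t-r,x_3,\dots,x_n)$, with $k=1$. Hence $M(f\circ\lambda)\ge M(F)$, and $f\circ\lambda=F$ when $n=2$.
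\end{exam}

\begin{lem}\label{lem:lift}
Let $X=(t,z)$ have all $z_j\ne0$, and set $x=(t,|z_1|,\dots,|z_k|)$. Write a tangent vector at $X$ as $H=(v_0,\zeta)$, with $\zeta_j=v_jz_j/|z_j|+w_j$ and $w_j\perp z_j$. Set $v=(v_0,v_1,\dots,v_k)$ and $h_j^2=A_j(x)|w_j|^2$. Then $DF[H]=Df[v]$, and
\begin{equation}\label{equ:lift}
D^2F[H,H]=\|v\|^2+\sum_jh_j^2,\qquad
\tfrac12D^3F[H,H,H]=C(v,v,v)+3\sum_j\langle\beta_j,v\rangle h_j^2.
\end{equation}
\end{lem}

\begin{proof}
With $r_j=|z_j|$ we have
\[
|z_j+s\zeta_j|=r_j+sv_j+\frac{s^2|w_j|^2}{2(r_j+sv_j)}+O(s^4),
\]
and hence
\[
F(X+sH)=f(x+sv)+\frac{s^2}2\sum_jA_j(x+sv)|w_j|^2+O(s^4).
\]
Compare Taylor coefficients, using $DA_j[v]=2A_j\langle\beta_j,v\rangle$.
\end{proof}

As before, it follows that radial lifts are admissible and inherit the bound on the first derivative. We will also use the elementary identity
\begin{equation}\label{equ:sqrt2}
\max_{U^2+V^2=1}\,(U^3+3UV^2)=\max_{|U|\le1}\,(3U-2U^3)=\sqrt2,
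\end{equation}
where the maximum is attained at $U=V=1/\sqrt2$.

\section{Changing the third derivative: proof of Theorem~A}\label{sec:A}

The point of the next lemma is that~($\star$) is a convex condition on $D^3f$. This lets us move from one allowed third derivative to another, provided we spread the transition over many scales.

\begin{lem}\label{lem:jet}
Let $f$ be admissible, with $M(f)\le m$, and invariant under a finite linear group $G$. Let $x_0\in Q$, and let $C'$ be a symmetric trilinear form, invariant under the stabilizer of $x_0$, whose norm with respect to $\|\cdot\|_{x_0}$ is at most $m$. Then, for every $\eta>0$, there is a $G$-invariant $\phi\in C_c^\infty(Q)$ such that:
\begin{itemize}
\item[(i)] the $2$-jet of $\phi$ at $x_0$ vanishes, and $\frac12D^3(f+\phi)(x_0)=C'$;
\item[(ii)] $f+\phi$ is admissible, and $M(f+\phi)\le m+\eta$.
\end{itemize}
Moreover, $\phi$ can be chosen arbitrarily small in $C^2$, with support arbitrarily close to the orbit of $x_0$.
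\end{lem}

\begin{proof}
Put $P=C'-C_{x_0}$, $y=x-x_0$ and $|y|=\|y\|_{x_0}$. Fix a smooth function $\chi_0\colon\R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For $L\ge1$ and small $\delta>0$, set
\[
\chi(y)=\chi_0\Bigl(\frac1L\log\frac{|y|}\delta\Bigr),\qquad
\phi_0(x)=\tfrac13\chi(y)P(y,y,y).
\]
Then $\phi_0$ is smooth, supported in $\{|y|\le\delta\}$, invariant under the stabilizer, and satisfies (i).

For $j=1,2,3$ we have $|D^j\chi|=O(L^{-1}|y|^{-j})$, uniformly in $L$ and $\delta$. It follows that $\|\phi_0\|_{C^2}=O(\delta)$ and $\frac12D^3\phi_0=\chi P+O(L^{-1})$. On $\{|y|\le\delta\}$ we thus have, as $\delta\to0$,
\begin{equation}\label{equ:interp}
\begin{aligned}
D^2(f+\phi_0)&=D^2f(x_0)+o(1),\\
\tfrac12D^3(f+\phi_0)&=(1-\chi)C_{x_0}+\chi C'+O(L^{-1})+o(1).
\end{aligned}
\end{equation}
The convex combination has norm at most $m$, so (ii) holds for $L$ large and $\delta$ small.

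Finally, let $\phi$ be the sum of the translates of $\phi_0$ under $G$, one for each point of the orbit of $x_0$. Their supports are disjoint for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We apply Lemma~\ref{lem:jet} twice, with $G=S_n$. Fix a small $\eta>0$. The field $\beta$ refers to the reflection that exchanges the first two coordinates.

\smallskip
\textbf{Step 1}: there is a symmetric admissible $f_1$ with $M(f_1)\le1+\eta$, and a point of the mirror at which $\|\beta\|\ge1$.

\smallskip
As $Q$ is open, convex and symmetric, it meets the mirror in a nonempty relatively open set. Choose $x_0$ in this set whose stabilizer is generated by the reflection. The reflection is an isometry of $\langle\cdot,\cdot\rangle_{x_0}$, and the mirror has dimension $n-1\ge1$. So there are $\langle\cdot,\cdot\rangle_{x_0}$-orthonormal coordinates $(t,r,y')$, centered at $x_0$, in which the reflection is $r\mapsto-r$.

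Let $C'$ be the trilinear form of the cubic
\[
3tr^2-t^3=-\operatorname{Re}\,(t+ir)^3.
\]
It is even in $r$, has norm $1$, and satisfies $C'(\partial_t,\partial_r,\partial_r)=1$. Let $f_1=f+\phi_1$ be given by Lemma~\ref{lem:jet}. By~\eqref{equ:A}, the function $A$ of $f_1$ equals $\partial_r^2f_1$ on the mirror. Thus $A(x_0)=1$ and $\partial_tA(x_0)=2$, so $\langle\beta,\partial_t\rangle=1$ at $x_0$.

\smallskip
\textbf{Step 2}: there is a symmetric admissible $f_2$ with $M(f_2)\le1+2\eta$ and $M(f_2\circ\lambda)\ge\sqrt2\,(1-\eta)$.

\smallskip
Since $\beta$ is continuous, there is a point $x'$ near $x_0$, with trivial stabilizer, at which $\|\beta\|\ge1-\eta$. By symmetry we may assume that its first coordinate exceeds its second. Put $u=\beta(x')/\|\beta(x')\|$. Apply Lemma~\ref{lem:jet} to $f_1$ at $x'$, with $m=1+\eta$ and the cubic $y\mapsto\langle u,y\rangle_{x'}^3$, and call the result $f_2$.

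The $2$-jet at $x'$ has not changed, and $x'$ lies off the mirror, so $\beta(x')$ has not changed either. For $f_2$ we therefore have, at $x'$,
\[
C(u,u,u)=1\quad\text{and}\quad\langle\beta,u\rangle\ge1-\eta.
\]
Now use Example~\ref{exam:block} and Lemma~\ref{lem:lift}, with $v=u/\sqrt2$ and $h_1^2=1/2$. This gives a unit vector $H$ with
\[
\tfrac12D^3(f_2\circ\lambda)[H,H,H]\ge\frac{1+3(1-\eta)}{2\sqrt2}\ge\sqrt2\,(1-\eta).
\]

\smallskip
\textbf{Step 3}: conclusion.

\smallskip
The function $\tilde f=(1+2\eta)^2f_2$ is symmetric and self-concordant, and
\[
M(\tilde f\circ\lambda)^2\ge\frac{2(1-\eta)^2}{(1+2\eta)^2}>2-\e
\]
for small $\eta$. Moreover, $f_2-f$ can be taken arbitrarily small in $C^2$, with support in a fixed compact subset of $Q$. We may therefore assume that $(Df_2[h])^2\le(\vt+\eta)D^2f_2[h,h]$. Then $\tilde f$ is a $(\vt+\e)$-barrier for small $\eta$.
\end{proof}

\section{A gradient estimate: proof of Theorem~B}\label{sec:B}

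We now show that the value $\|\beta\|=1$ reached in Step~1 cannot be exceeded anywhere in $Q$.

\begin{prop}\label{prop:beta}
If $f$ is self-concordant and invariant under a reflection, then $\|\beta\|\le1$ on $Q$.
\end{prop}

\begin{proof}
By symmetry and continuity it suffices to work on $Q_+=Q\cap\{r>0\}$, where $p>0$. Define $C^1$ vector fields on $Q_+$ by
\[
a=\nabla\log p,\qquad b=\nabla\log r,\qquad\gamma=\tfrac12(a+b)=\tfrac12\nabla\log(pr),
\]
so that $\beta=\frac12(a-b)$. As $Dp[y]=\langle e,y\rangle$, we have $\nabla p=e$ and $\langle\nabla p,\nabla r\rangle=r(e)=1$. Hence
\begin{equation}\label{equ:gamma}
\|\gamma\|^2-\|\beta\|^2=\langle a,b\rangle=\frac1{pr}.
\end{equation}

The vector $e$ and the covector $r$ are constant, and the derivative of the metric in a direction $y$ is $2C(y,\cdot,\cdot)$. Therefore
\begin{align*}
\tfrac12\partial_y\|a\|^2&=C(y,a,a)-\|a\|^2\langle a,y\rangle,\\
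\tfrac12\partial_y\|b\|^2&=-C(y,b,b)-\|b\|^2\langle b,y\rangle,\\
\partial_y\langle a,b\rangle&=-\langle a,b\rangle\langle a+b,y\rangle.
\end{align*}
Add the first two identities, subtract the third, and substitute $a=\gamma+\beta$ and $b=\gamma-\beta$. After division by $4$ we obtain
\begin{equation}\label{equ:dbeta}
\tfrac12\partial_y\|\beta\|^2=C(y,\gamma,\beta)-\langle\gamma,y\rangle\|\beta\|^2-\langle\beta,y\rangle\langle\beta,\gamma\rangle.
\end{equation}

By~\eqref{equ:gamma}, $\gamma$ does not vanish. Let $x(s)$, $0\le s<T$, be a maximal solution in $Q_+$ of
\[
\dot x=-\gamma/\|\gamma\|^2,
\]
starting at an arbitrary point. Along it we have $pr=c^2\exp(-2s)$ for a constant $c>0$. So~\eqref{equ:gamma} gives
\[
\|\dot x\|=\|\gamma\|^{-1}\le\sqrt{pr}=c\exp(-s).
\]
The curve has finite length, and hence stays in a compact set $K\subset Q$. If $T$ were finite, $pr$ would be bounded away from zero, and the curve would stay in a compact subset of $Q_+$, contradicting maximality. Thus $T=\infty$.

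Taking $y=\dot x$ in~\eqref{equ:dbeta} gives
\begin{equation}\label{equ:flow}
\frac12\frac d{ds}\|\beta\|^2=\|\beta\|^2+\frac{\langle\beta,\gamma\rangle^2-C(\gamma,\gamma,\beta)}{\|\gamma\|^2}.
\end{equation}
By Theorem~\ref{thm:known}~(i), the right-hand side is at least $\|\beta\|^2-\|\beta\|$. If $\|\beta\|>1$ at $s=0$, then $\|\beta\|-1$ grows at least exponentially. This is impossible, because $\beta$ is continuous on $Q$ and so bounded on $K$.
\end{proof}

In view of Example~\ref{exam:block}, the following result contains Theorem~B.

\begin{thm}\label{thm:radial}
If $F$ is a radial lift of a self-concordant function $f$, then $2F$ is self-concordant. If $f$ is a $\vt$-barrier, then $2F$ is a $2\vt$-barrier. The factor $2$ is optimal.
\end{thm}

\begin{proof}
By continuity we may assume that all $z_j\ne0$. Let $H$ be a unit vector. In the notation of Lemma~\ref{lem:lift}, put $U=\|v\|$ and $V^2=\sum_jh_j^2$, so that $U^2+V^2=1$. Then~\eqref{equ:lift}, Proposition~\ref{prop:beta} and~\eqref{equ:sqrt2} give
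\[
\tfrac12|D^3F[H,H,H]|\le U^3+3UV^2\le\sqrt2.
\]
Thus $M(F)^2\le2$. The bound on the first derivative was noted in Section~\ref{sec:setup}. The factor is optimal because the vector $H$ in the proof of Theorem~A belongs to a radial lift.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:beta} has a consequence for every $n$. Let $f$ be symmetric and self-concordant, and differentiate the second formula in~\eqref{equ:LS} in the direction of a diagonal matrix $Y$. Applying the proposition to each transposition gives
\[
|D^3F[Y,H,H]|\le2\|Y\|\,\|H\|^2
\]
for all $H$. So at a matrix with simple spectrum, the trilinear form of~($\star$) holds with no loss as soon as one of the three directions commutes with the matrix.
\end{rmk}

\section{Separable functions: proof of Theorem~C}\label{sec:C}

Let $\varphi$ be self-concordant on an open interval $I$, and put $\psi=\varphi'$. Write $\psi[x,y]$ and $\psi[x,y,z]$ for the divided differences of $\psi$. They are continuous and symmetric, and $\psi[x,y]>0$. The theorem reduces to a three-point version of~($\star$).

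\begin{lem}\label{lem:three}
For all $x,y,z\in I$ we have $\psi[x,y,z]^2\le\psi[x,y]\,\psi[y,z]\,\psi[z,x]$.
\end{lem}

\begin{proof}
By symmetry and continuity we may assume that $x<y<z$. The hypothesis and the conclusion are unchanged by an affine change of variable in $\varphi$, and by adding an affine function to $\varphi$. So we may also assume that $y=0$, $\psi(0)=0$ and $\psi'(0)=1$. Define positive numbers
\[
u=-x,\qquad w=z,\qquad P=-\psi(x),\qquad R=\psi(z).
\]

Condition~($\star$) says that $(\psi')^{-1/2}$ is $1$-Lipschitz. For $s\in[0,w]$ we thus have $\psi'(s)\ge(1+s)^{-2}$, and $\psi'(s)\le(1-s)^{-2}$ if $s<1$. Integrating, we get $1/R\le1/w+1$, and $1/R\ge1/w-1$ if $w<1$. The last inequality is trivial if $w\ge1$. The same argument applies to the left of the origin. Hence the numbers
\[
\delta_1=\frac1P-\frac1u\quad\text{and}\quad\delta_2=\frac1R-\frac1w
\]
lie in $[-1,1]$.

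From the definitions,
\[
\frac{\psi[x,y,z]^2}{\psi[x,y]\,\psi[y,z]\,\psi[z,x]}
=\frac{(Ru-Pw)^2}{uw(u+w)\,PR(P+R)}
=\frac{N^2}{\bigl(\frac1u+\frac1w\bigr)\bigl(\frac1P+\frac1R\bigr)},
\]
where
\[
N=\frac1{Pw}-\frac1{Ru}=\frac{\delta_1}w-\frac{\delta_2}u=\frac{\delta_1}R-\frac{\delta_2}P.
\]
The last two expressions show that $|N|$ is bounded by each of the two factors in the denominator.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $F(X)=\tr\varphi(X)$. By orthogonal invariance and continuity, it suffices to check~($\star$) at a diagonal matrix with distinct entries $x_i$. There the classical formulas for the derivatives of a trace function (see for instance~\cite{CKV}) read
\[
D^2F[H,H]=\sum_{i,j}\psi[x_i,x_j]H_{ij}^2,\qquad
\tfrac12D^3F[H,H,H]=\sum_{i,j,k}\psi[x_i,x_j,x_k]H_{ij}H_{jk}H_{ki}.
\]
Let $B$ be the symmetric matrix with entries $B_{ij}=\psi[x_i,x_j]^{1/2}|H_{ij}|$. By Lemma~\ref{lem:three},
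\[
\tfrac12|D^3F[H,H,H]|\le\tr B^3\le(\tr B^2)^{3/2}=\bigl(D^2F[H,H]\bigr)^{3/2}.
\]

If $f(x)=\sum_i\varphi(x_i)$ is a $\vt$-barrier, then $\varphi$ is self-concordant, by restriction to a coordinate line. So the above applies, and the parameter $\vt$ passes to $F$ by~\eqref{equ:LS}.
\end{proof}

\section{Barriers on cones: proof of Theorem~D}\label{sec:D}

Let $f$ be admissible and $\vt$-logarithmically homogeneous on a cone of dimension at least two. Differentiating the homogeneity relation gives
\begin{equation}\label{equ:euler}
\langle x,h\rangle_x=-Df[h],\qquad\|x\|_x^2=\vt,\qquad C_x(x,h,h')=-\langle h,h'\rangle_x.
\end{equation}
So only the restriction of $C_x$ to $x^\perp=\ker Df(x)$ is free. Let $M^\perp(f)$ be the supremum over $x$ of the norm of this restriction.

The smallest parameter of a self-concordant multiple of $f$ is $\vt_0(f):=\vt M(f)^2$. The function $\omega(s):=(s-2)^2/(s-1)$ is an increasing bijection from $[2,\infty)$ to $[0,\infty)$. The following relation is due to Hildebrand~\cite{Hil14,Hil22}; we include a short proof.

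\begin{lem}\label{lem:omega}
If $M^\perp(f)<\infty$, then $\vt_0(f)\ge2$ and $\omega(\vt_0(f))=\vt M^\perp(f)^2$.
\end{lem}

\begin{proof}
Fix a unit vector $y\in x^\perp$ and put $\kappa=\sqrt\vt\,C(y,y,y)$. Define $q\in(0,1/2]$ by $\omega(1/q)=\kappa^2$. There is a random variable $Y$, taking two values with probabilities $q$ and $1-q$, whose first three moments are $0$, $1$ and $\kappa$. For $h=-Ux/\sqrt\vt+Vy$ with $U^2+V^2=1$, \eqref{equ:euler} gives
\[
\sqrt\vt\,C(h,h,h)=U^3+3UV^2+\kappa V^3=\E\,(U+VY)^3.
\]
Here $Z=U+VY$ ranges over all functions on the two-point space with $\E Z^2=1$. We have $|\E Z^3|\le\max|Z|\le q^{-1/2}$, with equality when $Z$ is supported on an atom of mass $q$. Now take the supremum over $x$ and $y$.
\end{proof}

\begin{thm}\label{thm:cone}
Let $F$ be a radial lift of a $\vt$-logarithmically homogeneous self-concordant function $f$ on a cone $Q$. Then $(\vt^*/\vt)F$ is a $\vt^*$-barrier. If $\dim Q=2$, then $F$ itself is a $\vt$-barrier.
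\end{thm}

\begin{proof}
Put $m=(\omega(\vt)/\vt)^{1/2}$, so that $M^\perp(f)\le m$ by Lemma~\ref{lem:omega}. Fix one of the reflections. The functions $r$ and $p$ are homogeneous of degrees $1$ and $-1$, so $\langle\gamma,x\rangle=0$ and $\langle\beta,x\rangle=-1$. Write $\beta=\beta^\perp-x/\vt$, with $\beta^\perp\in x^\perp$. By~\eqref{equ:euler},
\[
\|\beta\|^2=\|\beta^\perp\|^2+\frac1\vt,\qquad
C(\gamma,\gamma,\beta)=C(\gamma,\gamma,\beta^\perp)+\frac{\|\gamma\|^2}\vt.
\]
Thus~\eqref{equ:flow} and Theorem~\ref{thm:known}~(i), applied on $x^\perp$, give
\[
\frac12\frac d{ds}\|\beta^\perp\|^2\ge\|\beta^\perp\|^2+\frac{\langle\beta^\perp,\gamma\rangle^2}{\|\gamma\|^2}-m\|\beta^\perp\|.
\]
As in Proposition~\ref{prop:beta}, boundedness along the flow forces $\|\beta^\perp\|\le m$. If $\dim Q=2$, then $\beta^\perp$ is parallel to $\gamma$. The first two terms on the right are then equal, and we get $\|\beta^\perp\|\le m/2$.

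The function $F$ is $\vt$-logarithmically homogeneous. In Lemma~\ref{lem:lift}, $DF[H]=0$ if and only if $v\in x^\perp$, and then $\langle\beta_j,v\rangle=\langle\beta_j^\perp,v\rangle$. So~\eqref{equ:lift} and~\eqref{equ:sqrt2} give $M^\perp(F)\le\sqrt2\,m$. By Lemma~\ref{lem:omega}, $\vt_0(F)\le\vt^*$.

If $\dim Q=2$, we use instead that $U^3+\frac32UV^2\le1$ on the unit circle. This gives $M^\perp(F)\le m$, and hence $\vt_0(F)\le\vt$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Part (i) follows from Theorem~\ref{thm:cone} and Example~\ref{exam:block}.

For (ii) we need a homogeneous version of Lemma~\ref{lem:jet}, in which $M$ is replaced by $M^\perp$ and the form $C'$ is prescribed only on $x_0^\perp$. Construct $\phi_0$ as in that lemma, but on the hyperplane $x_0+x_0^\perp$, and with $P=C'-C_{x_0}|_{x_0^\perp}$. Compose it with the central projection
\[
\pi(x)=\vt x/\langle x,x_0\rangle_{x_0}
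\]
onto this hyperplane. The result is homogeneous of degree zero and supported in a thin cone around $x_0$, so adding it to $f$ preserves logarithmic homogeneity.

By homogeneity, it suffices to estimate derivatives at points of the hyperplane within distance $\delta$ of $x_0$. There $D\pi$ differs by $O(\delta)$ from the orthogonal projection onto $x_0^\perp$. The terms in the chain rule involving higher derivatives of $\pi$ are $O(\|\phi_0\|_{C^2})=O(\delta)$. Hence~\eqref{equ:interp} still holds, with the second identity restricted to $x_0^\perp$. Since the hyperplanes $x^\perp$ of the new function tend to $x_0^\perp$ as $\delta\to0$, the bound on $M^\perp$ follows. Distinct points of an $S_n$-orbit lie on distinct rays, so we can symmetrize as before.

Now repeat the proof of Theorem~A, with $m=(\omega(\vt)/\vt)^{1/2}>0$. In Step~1, the vector $\partial_r$ is orthogonal to the mirror, and so lies in $x_0^\perp$. Since $n\ge3$, we can also choose $\partial_t$ in the intersection of the mirror with $x_0^\perp$. Prescribing the cubic $m(3tr^2-t^3)$ gives $\|\beta^\perp\|\ge m$ at $x_0$.

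In Step~2, choose $x'$ with $\|\beta^\perp\|\ge m-\eta$, put $u=\beta^\perp/\|\beta^\perp\|$, and prescribe the cubic $m\langle u,y\rangle^3$. We obtain a symmetric, admissible, $\vt$-logarithmically homogeneous function $f_2$ with
\[
M^\perp(f_2)\le m+2\eta\quad\text{and}\quad M^\perp(f_2\circ\lambda)\ge\sqrt2\,(m-\eta).
\]
For small $\eta$, Lemma~\ref{lem:omega} gives $\vt_0(f_2)<\vt+\e$ and $\vt_0(f_2\circ\lambda)>\vt^*-\e$. The function $\tilde f=M(f_2)^2f_2$ has the required properties.
\end{proof}

The direction used in this proof belongs to a radial lift, so $\vt^*$ cannot be lowered in Theorem~\ref{thm:cone} by an amount that stays bounded away from zero near $\vt$.

\begin{exam}
Let $Q\subset\R^3$ be an open convex cone that contains no line and is symmetric in the last coordinate. The Cheng--Yau solution of the Monge--Amp\`ere equation $\det D^2f=\exp(2f)$ on $Q$, with $f=+\infty$ on the boundary, is smooth and unique, and hence even in the last coordinate. By theorems of Hildebrand~\cite{Hil14} and Fox~\cite{Fox}, it is a logarithmically homogeneous $3$-barrier. Theorem~\ref{thm:cone} now shows that the cone of revolution
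\[
\{(t_1,t_2,z)\in\R^2\times\R^N:(t_1,t_2,|z|)\in Q\}
\]
has a barrier with parameter $(5+\sqrt5)/2<3.62$, for every $N\ge2$.
\end{exam}

\begin{thebibliography}{PS26}

\bibitem[CKV]{CKV} C.~Coey, L.~Kapelevich and J.~P.~Vielma, \emph{Conic optimization with spectral functions on Euclidean Jordan algebras}, arXiv:2103.04104.

\bibitem[Dav]{Dav} C.~Davis, \emph{All convex invariant functions of hermitian matrices}, Arch. Math. \textbf{8} (1957).

\bibitem[FT]{FT} L.~Faybusovich and T.~Tsuchiya, \emph{Matrix monotonicity and self-concordance: how to handle quantum entropy in optimization problems}, Optim. Lett. \textbf{11} (2017).

\bibitem[Fox]{Fox} D.~J.~F.~Fox, \emph{A Schwarz lemma for K\"ahler affine metrics and the canonical potential of a proper convex cone}, Ann. Mat. Pura Appl. \textbf{194} (2015).

\bibitem[GHR]{GHR} Y.~Grabovsky, O.~Hijab and I.~Rivin, \emph{Differentiability of functions of matrices}, arXiv:math/0310086.

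\bibitem[Hil14]{Hil14} R.~Hildebrand, \emph{Canonical barriers on convex cones}, Math. Oper. Res. \textbf{39} (2014).

\bibitem[Hil22]{Hil22} R.~Hildebrand, \emph{Projectively self-concordant barriers}, Math. Oper. Res. \textbf{47} (2022).

\bibitem[LS]{LS} A.~S.~Lewis and H.~S.~Sendov, \emph{Twice differentiable spectral functions}, SIAM J. Matrix Anal. Appl. \textbf{23} (2001).

\bibitem[NN]{NN} Yu.~Nesterov and A.~Nemirovski, \emph{Interior-point polynomial algorithms in convex programming}, SIAM, Philadelphia, 1994.

\bibitem[PS10]{PS10} J.~Pe\~na and H.~S.~Sendov, \emph{Separable self-concordant spectral functions and a conjecture of Tun\c{c}el}, Math. Program. (2010), doi:10.1007/s10107-008-0260-7.

\bibitem[PS11]{PS11} J.~Pe\~na and H.~S.~Sendov, \emph{Spectral self-concordant functions in the space of two-by-two symmetric matrices}, Optimization \textbf{60} (2011).

\bibitem[PS26]{PS26} J.~Pe\~na and H.~S.~Sendov, \emph{Spectral self-concordant barriers: a proof of a conjecture by Tun\c{c}el}, arXiv:2610.17442.

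\bibitem[Syl]{Syl} J.~Sylvester, \emph{On the differentiability of $O(n)$ invariant functions of symmetric matrices}, Duke Math. J. \textbf{52} (1985).

\bibitem[Whi]{Whi} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943).

\end{thebibliography}

\end{document}
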